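\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\homeo}{Homeo}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\inte}{int}
\newcommand{\fcn}[2]{\mathcal{C}^{\dagger}(#2;C^{#1})}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\runin}[1]{\medskip\noindent\textit{#1.}\ }
\setlist{noitemsep}
\title{Rigidity and regularity for automorphisms of fine curve graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that on every surface, with exactly five exceptions, each automorphism of the fine graph of $C^k$ curves comes from a unique homeomorphism, and that the graph determines both the surface and $k$. These homeomorphisms are locally quasiconformal when $k=1$. When $2\le k<\infty$, they are $C^{k-1}$ diffeomorphisms away from a closed set that each $C^k$ curve meets in finitely many points.
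\end{abstract}

\section{Introduction}

A \emph{surface} is a connected smooth $2$-manifold without boundary. It need not be compact, orientable, or of finite type. A \emph{curve} is a subset homeomorphic to a circle, and it is \emph{essential} if it bounds no disk. For $1\le k\le\infty$, a $C^k$ curve is one that is a $C^k$ submanifold, and every curve counts as $C^0$. The graph $\fcn{k}{S}$ has the essential $C^k$ curves of $S$ as its vertices and the disjoint pairs as its edges. The homeomorphisms that permute the $C^k$ curves form a group $\homeo^k(S)$, which acts on this graph.

Booth \cite{Booth} proved that this action accounts for all automorphisms when $S$ is closed and orientable of genus at least $2$ and $k$ is a positive integer. We find the exact range of that theorem. Call the sphere, the plane, the projective plane, the torus, and the Klein bottle \emph{exceptional}.

\begin{main}
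Let $S$ be a surface and let $0\le k\le\infty$. The natural map
$$\eta:\homeo^k(S)\to\aut\fcn{k}{S}$$
is an isomorphism if and only if $S$ is not exceptional. In that case, if $S'$ is any surface and $\phi:\fcn{k}{S}\to\fcn{m}{S'}$ is an isomorphism, then $k=m$ and $\phi$ is induced by a unique homeomorphism $S\to S'$.
\end{main}

The homeomorphism comes from a theorem that asks for no regularity of the curves. A \emph{band} is an open subset homeomorphic to an annulus or a M\"obius band. A \emph{core} of a band is a curve generating its fundamental group. A \emph{family} is a set of essential curves, called its \emph{members}. A family is
\begin{itemize}
\item \emph{dense} if every band whose cores are isotopic to a member has a member as a core;
\item \emph{full} if every essential curve is isotopic to a member;
\item \emph{saturated} if every smooth curve isotopic to a member is a member;
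\item \emph{connected} if any two members are joined by a finite sequence of members in which consecutive terms are disjoint or isotopic.
\end{itemize}

\begin{theorem}\label{thmA}
Let $\F$ and $\F'$ be dense families on surfaces $S$ and $S'$ that are both full or both saturated. Suppose that $\F$ is connected and has a two-sided member. Then every isomorphism $\phi$ between their disjointness graphs is induced by a unique homeomorphism $S\to S'$.
\end{theorem}

On a nonexceptional surface, every dense full family is connected and has a two-sided member (Lemma~\ref{connected}). So Theorem~\ref{thmA} covers real analytic curves, polygonal curves, quasicircles, and even countable dense sets of these. The saturated case covers nonseparating curves, nonperipheral curves, and single two-sided isotopy classes, whenever the family is connected. The two cases cannot be mixed. Indeed, the essential curves of a closed genus two surface $S$ that avoid a point $p$ form a dense full family on $S$ and a dense saturated family on $S\setminus p$.

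On the torus $T$ one usually uses the graph $\mathcal C_1^\dagger(T;C^k)$, in which curves are adjacent if they share at most one point. This convention restores the theorem.

\begin{theorem}\label{thmB}
For $1\le k\le\infty$, the natural map $\homeo^k(T)\to\aut\mathcal C_1^\dagger(T;C^k)$ is an isomorphism.
\end{theorem}

The definition of $\homeo^k(S)$ says nothing about the differentiability of its elements. We show that they are close to being $C^k$. Quasiconformal maps are allowed to reverse orientation.

\begin{theorem}\label{thmC}
Let $S$ be any surface and let $f\in\homeo^k(S)$.
\begin{enumerate}[label=(\alph*)]
\item If $k=1$, then $f$ is locally quasiconformal.
\item If $2\le k<\infty$, then there is a closed set $\Sigma$, meeting every $C^k$ curve in finitely many points, outside of which $f$ is a diffeomorphism that is locally $C^{k-1,\theta}$ for all $\theta<1$.
\item If $k=\infty$, then for each finite $r$ there is a closed set, meeting every smooth curve in finitely many points, outside of which $f$ is a $C^r$ diffeomorphism.
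\end{enumerate}
\end{theorem}

In Section~\ref{secexamples} we show that $\theta=1$ is not allowed in (b) and that $\Sigma$ may have to be a Cantor set. We also show that $\homeo^k(S)\not\subset\homeo^m(S)$ for all distinct $k,m\ge1$. A variant of the proof of (a) gives our last result.

\begin{theorem}\label{thmD}
A homeomorphism of a closed surface $S$ that sends quasicircles to quasicircles is quasiconformal. If $\chi(S)<0$, then the automorphism group of the disjointness graph of essential quasicircles is the group of quasiconformal homeomorphisms of $S$.
\end{theorem}

Section~\ref{secrelated} compares these results with the literature, and Section~\ref{secoverview} describes the proofs.

\subsection{Related work}\label{secrelated}

\subsubsection*{Fine curve graphs and Ivanov's metaconjecture}

Ivanov \cite{Ivanov} proved that automorphisms of the classical curve graph come from mapping classes, and he later proposed that all sufficiently rich objects attached to a surface behave in this way. Fine curve graphs, which omit the passage to isotopy classes, were used by Bowden--Hensel--Webb \cite{BHW} to construct quasimorphisms on diffeomorphism groups.

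For $k=0$, Long--Margalit--Pham--Verberne--Yao \cite{LMPVY}, building on work of Farb--Margalit, proved that $\eta$ is an isomorphism for closed orientable surfaces of genus at least $2$. Kimura--Kuno \cite{KK} treated closed nonorientable surfaces of genus at least $4$. Shapiro--Wadhwa--Wang--Zhang \cite{SWWZ} treated nonperipheral curves on spheres with at least $7$ punctures; Theorem~\ref{thmA} lowers this to the optimal value $5$. Le~Roux--Wolff \cite{LRW} handled a different graph, of nonseparating curves that are disjoint or cross once, on all nonplanar surfaces. In the orientable case they also handled a smooth version whose edges record transversality. The case $k=0$ of Theorem~\ref{thmB} is due to Booth--Minahan--Shapiro \cite{BMS}.

Booth \cite{Booth} asked for a fine version of Ivanov's metaconjecture that includes both topological and $C^k$ curves. Theorem~\ref{thmA} supplies one for disjointness graphs. Recently, Booth--Nolte--Verberne \cite{BNV} showed that automorphisms of the quasicircle graph of a closed orientable surface of genus at least $2$ come from homeomorphisms. They proved quasiconformality assuming uniform control of the quasicircle constants, and asked whether that assumption can be dropped. Theorem~\ref{thmD} shows that it can.

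\subsubsection*{The groups $\homeo^k(S)$}

Le~Roux--Wolff \cite{LRW} found an element of $\homeo^\infty(S)$ that is not differentiable at one point. This disproved the conjecture of \cite{LMPVY} that automorphisms of the smooth graph are diffeomorphisms, and Theorem~\ref{thmC} shows how much of that conjecture survives. Booth \cite{Booth} showed that $\homeo^1(S)\not\subset\homeo^m(S)$ for $m\ge2$ and asked whether there are any containments among these groups.

In \cite{Booth1}, Booth characterized $\homeo^1(S)$ through its action on tangent lines, and asked whether the set where an element is not differentiable can be uncountable or have positive measure. Example~1 shows that it can be uncountable. Theorem~\ref{thmC}(a) shows that it has measure zero. For $k\ge2$ we obtain necessary conditions only, and a local characterization of $\homeo^k(S)$ remains open.

\subsection{Overview of the proof and paper outline}\label{secoverview}

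\subsubsection*{Step 1: One annulus}
The cores of an annulus are partially ordered. In Section~\ref{secplane} we recover the points of the annulus from this order on any dense set of cores.

\runin{Key difference: No special configurations}
The proofs in \cite{LMPVY,Booth,BNV} encode inessential curves by pairs of essential curves in special position. A dense family need not contain such pairs. We instead complete the order to a lattice of continua and detect when its operations are honest unions and intersections.

\subsubsection*{Step 2: The whole surface}
In Section~\ref{secannuli} we show that isomorphisms take annuli to annuli. In Section~\ref{secglue} we glue the resulting maps and prove Theorem~\ref{thmA}. Section~\ref{sectorus} reduces Theorem~\ref{thmB} to it.

\subsubsection*{Step 3: Regularity}
In Section~\ref{secreg} we prove Theorems~\ref{thmC} and~\ref{thmD}. Infinitely many badly behaved arcs could be spliced into a single curve, so near most points three families of parallel lines have uniformly controlled images. Three such families suffice to control the map.

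\subsubsection*{Step 4: Completing the proof}
Section~\ref{secfinish} deduces the Main Theorem, and Section~\ref{secexamples} contains the examples.

\runin{Conventions}
Isotopies are ambient and compactly supported. We use the Schoenflies theorem and the following standard facts; see \cite{Epstein}. Finite graphs in surfaces have regular neighborhoods. Essential curves are not null-homotopic, and they are isotopic when homotopic. Disjoint homotopic two-sided essential curves cobound an annulus.

\section{Constructing a homeomorphism of the plane}\label{secplane}

This section carries out Step 1, with $\R^2\setminus0$ as the annulus. For a curve $c$ surrounding $0$, let $D(c)$ be the closed disk it bounds, and write $c<d$ if $D(c)\subset\inte D(d)$.

\begin{prop}\label{plane}
Let $\mathcal P$ and $\mathcal P'$ be dense nonempty families on $\R^2\setminus 0$. Every order isomorphism $\phi:\mathcal P\to\mathcal P'$ is induced by a homeomorphism of $\R^2$ fixing $0$.
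\end{prop}

\runin{Tethers}
Let $Z$ be a point or a curve in a surface. A \emph{tether} from $Z$ is an arc that meets $Z$ exactly in its initial point. Its other endpoint is its \emph{tip}. Two tethers with the same tip are \emph{adjacent} if this is their only common point outside $Z$. The next lemma is a familiar surgery argument; compare \cite{Hatcher}.

\begin{lemma}\label{tethers}
Fix a piecewise linear structure in which $Z$ is polygonal. Any two polygonal tethers $\gamma,\delta$ with the same tip are joined by a finite sequence of successively adjacent polygonal tethers.
\end{lemma}

\begin{proof}
After replacing $\gamma$ by an adjacent parallel copy, the interiors of $\gamma$ and $\delta$ meet in a finite number $n$ of crossings. If $n>0$, let $z$ be the first crossing along $\delta$. Follow $\delta$ to $z$ and then $\gamma$ to the tip. Push this tether slightly toward the inside of its corner at $z$, keeping the tip fixed and the initial point in $Z$. The result is adjacent to $\gamma$ and crosses $\delta$ at most $n-1$ times. Now induct.
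\end{proof}

\runin{The lattice of continua}
Let $\LL$ be the set of compact connected subsets of $\R^2$ that contain $0$ and have connected complement, ordered by inclusion. It is closed under decreasing intersections, and it is a lattice. The meet $K\wedge L$ is the component of $K\cap L$ containing $0$. The join $K\vee L$ is the union of $K\cup L$ with its bounded complementary components. Janiszewski's theorems \cite[\S61]{Kuratowski} say that, for $K,L\in\LL$, the complement of $K\cup L$ is connected if and only if $K\cap L$ is connected.

\begin{lemma}\label{extend}
There is an order automorphism $\Phi$ of $\LL$ with $\Phi(D(c))=D(\phi c)$ for all $c\in\mathcal P$.
\end{lemma}

\begin{proof}
Each element of $\LL$ has arbitrarily small disk neighborhoods. By density, the elements of $\LL$ are therefore exactly the sets $\bigcap D(c_n)$ with $c_1>c_2>\cdots$ in $\mathcal P$, and likewise for $\mathcal P'$. By compactness, $\bigcap D(c_n)\subset\bigcap D(d_m)$ if and only if every $d_m$ exceeds some $c_n$. So $\Phi(\bigcap D(c_n))=\bigcap D(\phi c_n)$ defines an order automorphism. Finally, $\bigcap D(c_n)=D(c)$ if and only if all $c_n$ exceed $c$ and every $d>c$ exceeds some $c_n$, and $\phi$ preserves this condition.
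\end{proof}

\begin{lemma}\label{unions}
If $K,L\in\LL$ and $K\cap L$ is connected, then $\Phi(K\cap L)=\Phi K\cap\Phi L$ and $\Phi(K\cup L)=\Phi K\cup\Phi L$.
\end{lemma}

\begin{proof}
For pairs with connected intersection, meet and join are intersection and union. So it suffices to characterize these pairs in the lattice. We claim that $K\cap L$ is disconnected if and only if some $M\in\LL$ satisfies
\begin{equation}\label{modular}
K\subsetneq M\subset K\vee L\qquad\text{and}\qquad M\wedge L=K\wedge L.
\end{equation}

Suppose that $K\cap L$ is connected and $M$ satisfies \eqref{modular}. The closed sets $K$ and $M\cap L$ have connected union $M$ and connected intersection $K\cap L$, so each of them is connected. Hence $M\cap L=M\wedge L=K\cap L$. This gives $M=K$, a contradiction.

Suppose that $K\cap L$ is disconnected. Then $K\cup L$ has a bounded complementary component $U$. Since $L$ has connected complement, there is a point $z\in\partial U\setminus L$, and $z\in K$. Take a round disk about $z$ missing $L$ and a point of $U$ in this disk. Let $\sigma$ be the segment from that point toward $z$, stopped when it first meets $K$. Then $M=K\cup\sigma$ lies in $\LL$ and satisfies \eqref{modular}.
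\end{proof}

\begin{lemma}\label{points}
For each $y\neq0$ there is an $x\ne0$ such that $y\in\Phi K$ whenever $x\in K\in\LL$.
\end{lemma}

\begin{proof}
Call $K\in\LL$ \emph{heavy} if $y\in\Phi K$. The set $\{0\}$ is not heavy, and large round disks are. Heaviness passes to larger sets and to decreasing intersections. If $K\cap L$ is connected, Lemma~\ref{unions} gives two more rules:
\begin{enumerate}[label=(\roman*)]
\item if $K\cup L$ is heavy, then $K$ or $L$ is heavy;
\item if $K$ and $L$ are heavy, then so is $K\cap L$.
\end{enumerate}
Repeatedly bisect a heavy disk centered at $0$ into sectors, using (i) to keep a heavy half. The limit is a heavy radius. It contains a shortest heavy segment $[0,x]$, and $x\neq0$.

Call a tether from $0$ with tip $x$ \emph{critical} if it is heavy and none of its proper initial subarcs is heavy. The segment $[0,x]$ is critical. We claim that a tether $\delta$ adjacent to a critical tether $\gamma$ is critical.

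Identify the disk $B$ bounded by $\gamma\cup\delta$ with the upper half of the unit disk, so that $\delta$ runs along the diameter from left to right. Let $B_\epsilon\subset B$ consist of the points of height at most $\epsilon$. Let $B'\subset B$ consist of the points with first coordinate at most $t$, where $t<1$ is so large that $B=B'\cup B_\epsilon$. Since $B'\cap\gamma$ is a proper initial subarc of $\gamma$, rule (ii) shows that $B'$ is not heavy. Since $B$ is heavy and $B'\cap B_\epsilon$ is connected, rule (i) shows that $B_\epsilon$ is heavy. Letting $\epsilon\to0$, we find that $\delta$ is heavy. A proper initial subarc of $\delta$ meets $\gamma$ only in $0$, so by (ii) it is not heavy. This proves the claim.

By Lemma~\ref{tethers}, every polygonal tether with tip $x$ is heavy. If $x\in K$, then every disk neighborhood of $K$ contains such a tether. So $K$ is a decreasing intersection of heavy sets.
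\end{proof}

\begin{proof}[Proof of Proposition~\ref{plane}]
Given $y\ne0$, choose $x$ by Lemma~\ref{points}. The same lemma for $\Phi^{-1}$ gives $y'\neq0$ such that $y'\in\Phi K$ implies $x\in K$. Every element of $\LL$ containing $y'$ then contains $y$, which forces $y'=y$. Thus $x\in K$ if and only if $y\in\Phi K$. Since $\LL$ separates points and the situation is symmetric, we obtain a bijection $f:x\mapsto y$ of $\R^2$, with $f(0)=0$, such that $f(K)=\Phi K$ for all $K\in\LL$.

For $c\in\mathcal P$ we have $\inte D(c)=\bigcup_{d<c}D(d)$. So $f$ sends $c$ to $\phi c$, its inside to the inside of $\phi c$, and its outside to the outside of $\phi c$. If $x_n\to x$, it follows that $f(x_n)$ is bounded, and that no member of $\mathcal P'$ separates $f(x)$ from a limit point of $f(x_n)$. By density, any two distinct points are separated by a member. Hence $f$ is continuous, and by symmetry so is $f^{-1}$.
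\end{proof}

\section{Distinguishing annuli}\label{secannuli}

Here and in Section~\ref{secglue}, let $\F$, $\F'$, and $\phi$ be as in Theorem~\ref{thmA}. An \emph{$\F$-annulus} is the interior of an embedded closed annulus whose boundary curves are members of $\F$. The members that it contains are cores. By density, every two-sided member lies in arbitrarily thin $\F$-annuli. We prove the following.

\begin{prop}\label{annuli}
For each $\F$-annulus $A$ there are an $\F'$-annulus $A^\phi$ and a unique homeomorphism $f_A:A\to A^\phi$ with $f_A(c)=\phi c$ for all members $c\subset A$. If $B\subset A$, then $f_B=f_A|_B$. The same construction for $\phi^{-1}$ assigns $A$ and $f_A^{-1}$ to $A^\phi$.
\end{prop}

We cannot require a member to pass through a given point. The next two lemmas serve as substitutes. A \emph{square} is an embedded copy of $[0,1]^2$.

\begin{lemma}\label{squares}
Let $c_1,\dots,c_r$ be disjoint members in a connected open set $W$. Take finitely many disjoint squares in $W$, each assigned to one of the $c_i$. There are disjoint members $c_i'\subset W$, isotopic to the $c_i$, such that $c_i'$ contains a path across each square assigned to $c_i$, from its left side to its right side. In particular, $c_i'$ can be made to meet finitely many prescribed arcs in $W$.
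\end{lemma}

\begin{proof}
Choose disjoint closed regular neighborhoods $N_i\subset W$ of the $c_i$. For the squares assigned to $c_i$, choose disjoint rectangles in $N_i$, each cut out by two cross-cuts. By the disk theorem, an isotopy of $W$ carries all the rectangles onto the squares, with the cross-cuts going to the left and right sides. Any member that is a core of the interior of the moved $N_i$ will do. To meet an arc, use a square that the arc crosses from top to bottom.
\end{proof}

\begin{lemma}\label{unique}
Let $W$ be a connected open set containing a member. If $f,g:W\to S'$ are continuous injections with $f(c)=g(c)$ for all members $c\subset W$, then $f=g$.
\end{lemma}

\begin{proof}
Suppose that $f(x)\neq g(x)$. Isotope a member within $W$ to a curve that contains $x$ and avoids the set $g^{-1}(f(x))$, which has at most one point. There are neighborhoods $N$ of this curve and $V$ of $x$ with $g(N)\cap f(V)=\emptyset$. Some band in $N$ around the curve has a cross-cut in $V$. So some member $c\subset N$ meets $V$, and then $f(c)\neq g(c)$.
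\end{proof}

\runin{Complementary components}
We detect components as in \cite{LMPVY,SWWZ}. Let $X$ be a finite union of members. By Lemma~\ref{squares}, two members in $S\setminus X$ lie in the same component if and only if some member in $S\setminus X$ meets both. So $\phi$ induces a bijection between those components of $S\setminus X$ and of $S'\setminus\phi X$ that contain members. If $A$ is an $\F$-annulus bounded by $a$ and $b$, we define $A^\phi$ to be the corresponding component of $S'\setminus(\phi a\cup\phi b)$.

\begin{lemma}\label{split}
The frontier of $A^\phi$ is $\phi a\cup\phi b$. If a member $c$ divides $A$ into annuli $A_1$ and $A_2$, then $A^\phi\setminus\phi c$ has exactly two components, $A_1^\phi$ and $A_2^\phi$. In particular, $\phi$ sends two-sided members to two-sided members.
\end{lemma}

\begin{proof}
If the frontier did not contain $\phi b$, then $A^\phi$ would be a component of $S'\setminus\phi a$ that misses $\phi b$. This is impossible, since $A$ and $b$ lie in one component of $S\setminus a$. The same holds for $\phi a$.

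Let $A_1$ be bounded by $a$ and $c$. The set $A_1^\phi$ misses $\phi b$ and meets $A^\phi$, so it is a component of $A^\phi\setminus\phi c$. So is $A_2^\phi$, and these two contain different members. A curve divides a connected surface into at most two pieces, and a one-sided curve does not divide it at all.
\end{proof}

\begin{lemma}\label{isannulus}
The set $A^\phi$ is an $\F'$-annulus bounded by $\phi a$ and $\phi b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{split}, the curves $\phi a$ and $\phi b$ are two-sided, and $A^\phi$ contains an open collar on one side of each.

Suppose that the families are full. Join the two collars by a strip in $A^\phi$. This gives a pair of pants bounded by $\phi a$, $\phi b$, and a curve $d\subset A^\phi$. If $d$ is essential, we may choose it to be a member. One component of $A^\phi\setminus d$ then has both $\phi a$ and $\phi b$ in its frontier, contrary to Lemma~\ref{split}. So $d$ bounds a disk. The disk cannot contain the essential curve $\phi a$, so it caps off the pair of pants. The result is an annulus with interior $A^\phi$.

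Suppose that the families are saturated. Given a member $c\subset A$, choose an $\F'$-annulus $B$ with $\phi c\subset B\subset A^\phi$. Every member in the open neighborhood $B^{\phi^{-1}}$ of $c$ is sent to a core of $B$. So the homotopy class of $\phi c$ in $A^\phi$ is unchanged when $c$ is replaced by any member in a small neighborhood of $c$. Each such neighborhood contains smooth cores of $A$. All smooth cores are members, and any two are smoothly isotopic in $A$. Therefore all members in $A^\phi$ are homotopic in $A^\phi$. In particular, members in disjoint collars of $\phi a$ and $\phi b$ cobound a compact annulus in $A^\phi$. Its union with the collars is $A^\phi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{annuli}]
Identify $A$ and $A^\phi$ with $\R^2\setminus0$, placing the ends at $a$ and $\phi a$ at the origin. By Lemma~\ref{split}, $\phi$ is an order isomorphism between the members that they contain. Proposition~\ref{plane} gives $f_A$, and Lemma~\ref{unique} gives the remaining assertions.
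\end{proof}

\section{Constructing a homeomorphism of the surface}\label{secglue}

We now prove Theorem~\ref{thmA} by gluing the maps $f_A$, first around one curve and then throughout its isotopy class.

\begin{lemma}\label{around}
For each two-sided member $a$, there is a homeomorphism $f^a:S\to S'$ that restricts to $f_A$ on every $\F$-annulus $A$ containing $a$.
\end{lemma}

\begin{proof}
Consider the union of $a$ with one tether, or with two tethers that are disjoint outside $a$. It has arbitrarily small neighborhoods that are $\F$-annuli. By Proposition~\ref{annuli}, the restriction of $f_A$ to this union is the same for all $A$ containing it. So every tether $\gamma$ from $a$ has a well-defined image $\gamma'$, which is a tether from $\phi a$. The construction for $\phi^{-1}$ sends $\gamma'$ back to $\gamma$. Hence two tethers are disjoint outside $a$ if and only if their images are disjoint outside $\phi a$.

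Let $\gamma$ and $\delta$ be adjacent tethers. Then $\gamma'$ and $\delta'$ meet outside $\phi a$, but no proper initial subarc of one meets the other there. So they have the same tip. By Lemma~\ref{tethers}, the images of all polygonal tethers with tip $x$ have a common tip. Every $\F$-annulus containing $a$ and $x$ contains such a tether, so all the corresponding maps $f_A$ agree at $x$. They also agree on $a$, and their domains cover $S$. They therefore define a continuous map $f^a$, and the construction for $\phi^{-1}$ gives its inverse.
\end{proof}

\begin{lemma}\label{class}
If $a$ and $b$ are isotopic two-sided members, then $f^a=f^b$. In particular, $f^a(b)=\phi b$.
\end{lemma}

\begin{proof}
First suppose that $a$ and $b$ lie in the interior of one closed annulus. Given $x\in S$, enlarge this annulus along an arc to an $\F$-annulus $A$ containing $x$. Then $f^a(x)=f_A(x)=f^b(x)$. In general, an isotopy from $a$ to $b$ provides a finite chain of annuli in which consecutive terms share a core. By density they share a core that is a member, and we apply the first case repeatedly.
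\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Uniqueness is Lemma~\ref{unique}. By Lemma~\ref{class}, some homeomorphism $f$ induces $\phi$ on one isotopy class of members. Since $\F$ is connected, it suffices to prove the following: if $f$ induces $\phi$ on a class $\alpha$, and a class $\beta$ has a member disjoint from a member of $\alpha$, then $f$ induces $\phi$ on $\beta$. By isotopy and density, every member of $\beta$ is disjoint from some member of $\alpha$.

Suppose that $b\in\beta$ is one-sided, so that $S\setminus b$ is connected. If $f^{-1}(\phi b)\ne b$, then $f^{-1}(\phi b)$ contains an arc in $S\setminus b$. By Lemma~\ref{squares}, some $a\in\alpha$ meets this arc and misses $b$. Then $\phi a=f(a)$ meets $\phi b$, a contradiction.

Suppose that $\beta$ is two-sided. By Lemma~\ref{class}, a homeomorphism $g$ induces $\phi$ on $\beta$. If $h=g^{-1}f$ is not the identity, choose a square $Q$ disjoint from $h(Q)$. Lemma~\ref{squares} gives disjoint $a\in\alpha$ and $b\in\beta$ such that $a$ crosses $Q$ from left to right and $h^{-1}(b)$ crosses $Q$ from top to bottom. Then $h(a)$ meets $b$, so $\phi a=f(a)$ meets $\phi b=g(b)$. This contradiction shows that $g=f$.
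\end{proof}

\runin{From essential curves to arcs}
By a \emph{$C^k$ arc} we mean a one-dimensional $C^k$ submanifold. Any short piece of it lies in a $C^k$ curve, which can be taken to be essential if $S$ has essential curves. So, on such a surface, a homeomorphism that sends essential $C^k$ curves to $C^m$ curves sends all $C^k$ arcs to $C^m$ arcs. In particular, a homeomorphism that permutes the vertices of a nonempty graph $\fcn{k}{S}$ lies in $\homeo^k(S)$.

\section{Distinguishing disjoint curves on the torus}\label{sectorus}

To prove Theorem~\ref{thmB}, we recover disjointness from $\mathcal C^\dagger_1(T;C^k)$. Adjacency and links refer to this graph, the \emph{link} of some vertices being the subgraph spanned by their common neighbors. Call a set of vertices \emph{thin} if it is a finite union of sets that contain no induced $5$-cycle.

\begin{lemma}\label{thin}
If $a$ and $b$ are adjacent and not isotopic, then $\link(a,b,c)$ is thin for some $c\in\link(a,b)$.
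\end{lemma}

\begin{proof}
The curves $a$ and $b$ cross once. Choose a smooth $c$ homologous to $a+b$ that meets each of them once. By algebraic intersection numbers, every common neighbor of $a,b,c$ is isotopic to one of them. So it suffices to show that the neighbors of a vertex $a$ that are isotopic to $a$ form a thin set.

Such a neighbor does not cross $a$. It therefore lies in one of the two half-open annuli obtained by attaching $a$ to one end of $T\setminus a$. Of two adjacent curves in the same annulus, one lies weakly below the other. If $d,e,e'$ lie in this order, then $d\cap e'\subset d\cap e$. So the edges among these curves have a transitive orientation, which a $5$-cycle does not.
\end{proof}

\begin{lemma}\label{notthin}
If $a$ and $b$ are disjoint, then $\link(a,b,c)$ is not thin for any $c\in\link(a,b)$.
\end{lemma}

\begin{proof}
We first find a smooth curve $e_0$ crossing each of $a,b,c$ once transversely, and an arc that joins the two sides of $e_0$ and otherwise avoids all four curves. If $c$ is isotopic to $a$, put the arc in the component of $T\setminus(a\cup b)$ that misses $c$. Otherwise $T\setminus(a\cup b\cup c)$ consists of two rectangles. Take $e_0$ homologous to $a+c$. It passes twice through one rectangle, and the arc can join these two passages.

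Push $e_0$ along the arc until it touches itself. In a chart, the two branches are $y=-x^2$ and $y=x^2$, traversed in the same direction. Extend this immersed curve to an immersion of $S^1\times(-\epsilon,\epsilon)$, given along these branches by $(x,u)\mapsto(x,u\mp x^2)$ and with no other overlaps. Choose a smooth $\psi:S^1\to[0,1]$ equal to $0$ on the first branch and $1$ on the second. For small $s<t$, let $e_{s,t}$ be the image of the graph of $(1-\psi)s+\psi t$. It is embedded and lies in $\link(a,b,c)$.

Suppose that $s,t,s',t'$ are distinct and $s<s'$. If $t'<t$, the two graphs meet at least twice. If $t<s'$, the branches $y=s'-x^2$ and $y=t+x^2$ meet twice. In the remaining case $s<s'<t<t'$, the curves $e_{s,t}$ and $e_{s',t'}$ are disjoint.

Now cover the link by finitely many sets. By Ramsey's theorem there are $s_1<\dots<s_{10}$ such that one set contains every $e_{s_i,s_j}$. The index pairs $(1,4)$, $(3,6)$, $(5,8)$, $(7,10)$, $(2,9)$ give an induced $5$-cycle in that set.
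\end{proof}

\begin{lemma}\label{touch}
Adjacent isotopic vertices $a$ and $b$ intersect if and only if their common neighbors in their own isotopy class span a join, that is, a graph with disconnected complement.
\end{lemma}

\begin{proof}
Suppose that $a\cap b=\{p\}$. Then $T\setminus(a\cup b)$ consists of a disk $P$ and an annulus. The common neighbors in question cross neither $a$ nor $b$. One that meets $P$ must contain $p$, since it is essential, and so it lies in $P\cup\{p\}$. It is thus adjacent to every one that misses $P$. Both kinds exist: for the first, average the two $C^k$ graphs $a$ and $b$ near $p$ and close up through $P$.

Suppose that $a$ and $b$ are disjoint. Each common neighbor in question lies in one of the two closed annuli that they bound. Any two in the same annulus are both nonadjacent to a third in its interior. There is also a nonadjacent pair with one curve in each annulus, obtained by letting both touch $a$ and $b$ at the same two points. So the complementary graph is connected.
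\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\phi$ be an automorphism. By Lemmas~\ref{thin} and~\ref{notthin}, it sends disjoint curves to isotopic curves. A chain of annuli as in Lemma~\ref{class} joins any two isotopic vertices by successively disjoint ones. So $\phi$ and $\phi^{-1}$ preserve isotopy, and by Lemma~\ref{touch} they preserve disjointness. Each isotopy class $\alpha$ is a dense saturated family. By Theorem~\ref{thmA}, a homeomorphism $f_\alpha$ induces $\phi$ on it.

Suppose that $\alpha$ and $\beta$ have intersection number one and that $h=f_\beta^{-1}f_\alpha$ is not the identity. Choose $x_1,x_2$ so that $x_1,x_2,h(x_1),h(x_2)$ are distinct. There are adjacent $a\in\alpha$ and $b\in\beta$ with $x_i\in a$ and $h(x_i)\in b$. Then $\phi a$ and $\phi b$ share two points, a contradiction. Since the Farey graph is connected, all the $f_\alpha$ agree. This proves surjectivity, and Lemma~\ref{unique} gives injectivity.
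\end{proof}

\section{Regularity of the homeomorphisms}\label{secreg}

This section carries out Step 3. The splicing arguments are instances of condensation of singularities, in the spirit of Boman's theorem on parametrized curves \cite{Boman}. The use of three families of lines is suggested by the topological rigidity of smooth $3$-webs \cite{DJ}, although our families are not known in advance to be smooth foliations.

\subsection{The case $k\ge2$}

For noninteger $\beta$, write $C^\beta$ for the local H\"older class $C^{\lfloor\beta\rfloor,\beta-\lfloor\beta\rfloor}$.

\begin{prop}\label{regular}
Let $2\le k<\infty$. Let $f$ be a homeomorphism between surfaces that sends smooth arcs to $C^k$ arcs, and whose inverse sends smooth arcs to $C^1$ arcs. Let $\Sigma$ be the complement of the largest open set on which $f$ is a $C^\beta$ diffeomorphism for all $1<\beta<k$. Then $\Sigma$ meets every smooth arc in a closed discrete subset of that arc.
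\end{prop}

Put $v_1=(1,0)$, $v_2=(0,1)$, $v_3=(1,1)$, and $\Delta_iu(z)=u(z+hv_i)-u(z)$. We use the following classical criterion. \emph{If $u$ is continuous on a planar open set, $0<\gamma<N$, and $\Delta_1^Nu$ and $\Delta_2^Nu$ are $O(h^\gamma)$ locally uniformly, then $u$ is $C^\beta$ for all $\beta<\gamma$.} The one-variable case \cite{DL} makes $u$ uniformly $C^\beta$ along coordinate lines, and Journ\'e's lemma \cite{Journe} then gives joint regularity.

Call a collection of arcs \emph{uniformly $C^k$} if the first $k$ derivatives of their arclength parametrizations have a common bound. For a segment $[z,z']$, we call the vector $f(z')-f(z)$ its \emph{chord}.

\begin{lemma}\label{web}
Let $f$ be a homeomorphism between planar open sets and let $k\ge2$. Suppose that, near $p$, the lines in three fixed directions have uniformly $C^k$ images, and that the images of the three lines through $p$ are pairwise transverse at $f(p)$. Then on a neighborhood of $p$, $f$ is a $C^\beta$ diffeomorphism for all $1<\beta<k$.
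\end{lemma}

\begin{proof}
After a linear change of coordinates, the directions are $v_1,v_2,v_3$. All estimates below are locally uniform near $p$.

\runin{Step 1: The tangent lines are H\"older}
Let $e_i(q)$ be the tangent direction at $q$ to the image of the line in direction $v_i$ through $f^{-1}(q)$. For $q$ near $f(p)$, this image extends a definite length on both sides of $q$. Suppose that $e_i(q)$ and $e_i(q')$ make an angle $\vartheta>0$. Follow both images for length $t=c\vartheta$ in each direction, where $c$ is a small constant. They stay within $O(t^2)$ of their tangent segments and turn by $O(t)$. If $|q-q'|\le t^2$, they are within $O(c\,t\vartheta)$ of two segments of length $2t$ that cross at their midpoints at angle $\vartheta$. For small $c$ they must then intersect transversely. This is impossible for images of parallel lines. Hence $\vartheta=O(|q-q'|^{1/2})$.

\runin{Step 2: The map is a $C^{5/4}$ diffeomorphism}
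Shrink the neighborhood so that $e_1,e_2,e_3$ stay in three narrow disjoint closed intervals of directions. The chord of a segment parallel to $v_i$ then has direction in the $i$th interval, and its length is at least half that of the image of the segment. In particular, the sides of a triangle with directions $v_1,v_2,v_3$ have chords of comparable lengths.

Let $d=|f(z+hv_1)-f(z-hv_1)|$. The hexagon with vertices $z\pm hv_i$ is tiled by six such triangles, so all their chords are $O(d)$. By Step 1, the chord of an edge parallel to $v_i$ is within $O(d^{3/2})$ of the line through $0$ in direction $e_i(f(z))$. Two neighboring triangles form a parallelogram. If its pairs of opposite sides have chords $u,u'$ and $w,w'$, then $u-u'=\pm(w-w')$. This vector is within $O(d^{3/2})$ of two uniformly transverse lines, so it is $O(d^{3/2})$. Both $[z-hv_1,z]$ and $[z,z+hv_1]$ are opposite to $[z+hv_2,z+hv_3]$ in such a parallelogram. Therefore
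\begin{equation}\label{second}
f(z+hv_1)-2f(z)+f(z-hv_1)=O(d^{3/2}).
\end{equation}

Thus bisecting a horizontal segment multiplies its chord length $d$ by $\frac12+O(d^{1/2})$. Choose $h_0$ so that this factor lies in $[\frac14,\frac34]$ for segments of length at most $h_0$. Under repeated bisection $d$ decays geometrically, so the errors are uniformly summable. Every short horizontal segment arises in this way from one with length in $[h_0/2,h_0]$, whose chord length is bounded above and below by compactness. So $d$ is comparable to $h$.

Now \eqref{second} gives $\Delta_1^2f=O(h^{3/2})$, and the same arguments apply to $v_2$. By the criterion, $f$ is $C^{5/4}$. Its partial derivatives are nonzero because $d$ is comparable to $h$, and they point along $e_1$ and $e_2$. So $Df$ is invertible.

\runin{Step 3: Raising the exponent}
Suppose that $f$ is a $C^\beta$ diffeomorphism for a noninteger $\beta\in(1,k)$, and put $\gamma=\min(k,2\beta-1)$. We show that $f$ is $C^{\beta'}$ for all $\beta'<\gamma$. Finitely many repetitions then prove the lemma.

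Let $P$ be the Taylor polynomial of $f$ of degree $\lfloor\beta\rfloor$ at a point $z_0$. On a disk of uniform size about $z_0$, write $P^{-1}(f(z))=z+w(z)$. This map is $C^1$ close to the identity, and it sends our lines to uniformly $C^k$ arcs. We work at points within a bounded multiple of $h$ from $z_0$, where $w=O(h^\beta)$. Write $w=(\xi,\zeta)$ and set
$$w_1=\zeta,\qquad w_2=-\xi,\qquad w_3=\xi-\zeta.$$
Then $w_1+w_2+w_3=0$, and $w_i$ is obtained from $w$ by a linear form vanishing on $v_i$.

The image of a horizontal line $y=y_1$ is a graph $y=y_1+G(x)$ with $G^{(k)}$ bounded, and
$$w_1(x,y_1)=G\bigl(x+\xi(x,y_1)\bigr).$$
On an interval of length comparable to $h$ we have $G=O(h^\beta)$. The interpolation inequality $\sup|G'|\le C(h^{-1}\sup|G|+h^{k-1}\sup|G^{(k)}|)$ gives $G'=O(h^{\beta-1})$. So $w_1(x,y_1)=G(x)+O(h^{2\beta-1})$, and $\Delta_1^kw_1=O(h^\gamma)$. After linear changes of coordinates, the same argument gives
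$$\Delta_i^kw_i=O(h^\gamma)\qquad(i=1,2,3).$$

Since $w_1=-w_2-w_3$, we also have $\Delta_2^k\Delta_3^kw_1=O(h^\gamma)$. The identity $\Delta_2=\Delta_3-(1+\Delta_2)\Delta_1$ shows that $\Delta_2^{2k}$ is a fixed linear combination of translates of $\Delta_3^k$ and $\Delta_1^k$. Hence $\Delta_2^{3k}w_1=O(h^\gamma)$, and so $\Delta_2^{3k}w=O(h^\gamma)$. By symmetry $\Delta_1^{3k}w=O(h^\gamma)$.

Finally, $f=P+DP\cdot w+O(h^{2\beta})$ and $P$ has degree less than $k$. The Leibniz rule for differences gives $\Delta_i^{4k}f(z_0)=O(h^\gamma)$ for $i=1,2$, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{regular}]
Use charts in which the arc is the $x$-axis. Call $(p,0)$ \emph{good} if, for some $\epsilon>0$, the segments
$$y=s(x-p)+t,\quad |x-p|<\epsilon,\qquad\text{with } |s|,|t|<\epsilon,$$
have uniformly $C^k$ images.

Suppose that points $(p_n,0)$ are not good and converge strictly monotonically to a point of the arc. Choose smooth cutoff functions $\psi_n$ with disjoint supports, equal to $1$ near $p_n$. For each $n$ there are an affine function $\ell_n$ with $\|\psi_n\ell_n\|_{C^n}\le2^{-n}$ and a point of its graph, over the interior of $\{\psi_n=1\}$, at which an arclength derivative of order at most $k$ of the image exceeds $n$. The graph of $\sum\psi_n\ell_n$ is smooth, and its image is not $C^k$. So the points that are not good do not accumulate.

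It remains to check that good points lie outside $\Sigma$. By Lemma~\ref{web}, we only need distinct lines through a point to have transverse images. If the two $C^2$ images were tangent, a small round circle tangent to them would meet them only at that point. Its preimage would be a $C^1$ curve touching both lines without crossing them. It would be tangent to both, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(b) and (c)]
For (b), cover a $C^k$ curve by $C^k$ charts that straighten it, and apply Proposition~\ref{regular} to $f$ in these charts. Such charts do not change $\Sigma$, and the curve is compact. For (c), apply the proposition with $k=r+1$.
\end{proof}

\subsection{Quasiconformality}

For a homeomorphism $f$ written in charts, put
$$H(p)=\limsup_{r\to0}\frac{\max_{|z-p|=2r}|f(z)-f(p)|}{\min_{|z-p|=r}|f(z)-f(p)|}.$$
The maximum and minimum both increase with the radius. So a bound on $H(p)$ survives bi-Lipschitz changes of coordinates, with a controlled change of constant. If $H$ is bounded on an open set, then $f$ is quasiconformal there by the metric characterization, and isolated points are removable \cite[\S\S17, 34]{Vaisala}.

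Thus, if $f$ is not locally quasiconformal, there is a convergent sequence of distinct points $p_n$ with $H(p_n)\to\infty$. Every convergent sequence has a subsequence on a $C^1$ curve \cite{Rosenthal,Booth1}. So we may assume that the $p_n$ converge monotonically along a $C^1$ curve $c$. Both proofs below start from this situation and reach a contradiction.

\begin{proof}[Proof of Theorem~\ref{thmC}(a)]
Choose $C^1$ charts in which $c$ and $f(c)$ are the horizontal axis and $p_n\to0=f(0)$. Slopes are taken in absolute value. We first prove a claim closely related to the preservation of strongly convergent sequences in \cite{Booth1}.

\emph{For each $\epsilon>0$ there is a $\delta>0$ such that, for all large $n$ and all $z$ close enough to $p_n$, a $C^1$ arc with slope at most $\delta$ at $z$ has image with slope at most $\epsilon$ at $f(z)$.}

Fix disjoint intervals $I_n$ centered at the $p_n$. If the claim fails, there are $n_j\to\infty$ and offending arcs with slope at most $1/j$ at points $z_j$ within $|I_{n_j}|/j$ of $p_{n_j}$. Extend a short piece of the $j$th arc by tangent lines to the graph of a function, and multiply by a cutoff supported in $I_{n_j}$ and equal to $1$ on its middle half. The product has derivative $O(1/j)$. The sum of the products is $C^1$, so the image of its graph is a $C^1$ arc. This image meets the axis in points accumulating at $0$, so it is horizontal at $0$. Yet its slope at $f(z_j)$ exceeds $\epsilon$. This proves the claim, which holds equally for $f^{-1}$.

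The claim gives $s_3>0$ such that lines of slope $s_3$ have images of slope at most $1$. The claim for $f^{-1}$ bounds these slopes below by some $t_3>0$. In the same way, for some $0<s_2<s_3$ and $t_2>0$, lines of slope $s_2$ have images with slopes in $[t_2,t_3/2]$. Lines of slope $s_1=0$ have images with slopes in $[0,t_2/2]$. All this holds near $p_n$ for all large $n$, with constants independent of $n$.

Fix three directions with these slopes. Chords of segments in different directions are uniformly transverse, and the image of each segment has diameter comparable to its chord. Tile the plane by congruent triangles of size $h$ with sides in these directions and with a vertex at $p_n$. As in Lemma~\ref{web}, for small $h$ the chords of the edges within two steps of $p_n$ are all comparable to one number $d(h)$. In particular, $d(2h)\le Cd(h)$.

Consider the hexagon formed by the six triangles at $p_n$. Each side starts at the end of a spoke with a different direction. By transversality of chords, the image of the boundary of the hexagon lies at distance between $d(h)/C$ and $Cd(h)$ from $f(p_n)$. The circles of radii $r$ and $2r$ about $p_n$ lie between two such hexagons of comparable sizes. So $H(p_n)$ is bounded for large $n$, a contradiction.
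\end{proof}

Recall that a curve is a \emph{quasicircle} if there is a constant $C$ such that any two of its points bound a subarc whose diameter is at most $C$ times their distance.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Take $p_n$ and $c$ as above, with $c$ essential if $\chi(S)<0$. Choose $r_n\to0$ so that the disks $B(p_n,3r_n)$ are disjoint, and points $z_n,z_n'$ at distances $r_n,2r_n$ from $p_n$ with
\begin{equation}\label{turning}
|f(z_n')-f(p_n)|\,/\,|f(z_n)-f(p_n)|\to\infty.
\end{equation}
Follow $c$ from $p_n$ in one direction, and let $u_n,u_n'$ be the first points at distances $r_n,2r_n$.

There are uniformly bi-Lipschitz homeomorphisms $g_n$, supported in $B(p_n,3r_n)$, that fix $p_n$ and send $u_n$ to $z_n'$ and $u_n'$ to $z_n$. To build them, normalize so that $p_n=0$ and $r_n=1$. Rotate concentric circles to move $u_n,u_n'$ to $(1,0),(2,0)$, exchange these points by one fixed diffeomorphism that fixes $0$, and rotate concentric circles again.

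Together the $g_n$ define a bi-Lipschitz homeomorphism $g$, so $g(c)$ is a quasicircle. In $f(g(c))$, one arc from $f(p_n)$ to $f(z_n)$ contains $f(z_n')$, and the other has diameter bounded below. By \eqref{turning}, $f(g(c))$ is not a quasicircle. This proves the first statement.

When $\chi(S)<0$, we used only essential quasicircles. These form a dense full family that quasiconformal maps preserve. So the second statement follows from Theorem~\ref{thmA} and Lemma~\ref{connected} below.
\end{proof}

\section{Finishing the proof}\label{secfinish}

It remains to verify the hypotheses of Theorem~\ref{thmA} and to examine the exceptional surfaces. We include the standard connectivity argument in order to cover all surfaces at once.

\begin{lemma}\label{connected}
A dense full family on a nonexceptional surface $S$ is connected and has a two-sided member.
\end{lemma}

\begin{proof}
Disjoint essential curves are isotopic to disjoint members, so it suffices to treat the family of all essential curves. It is nonempty since $S$ is not simply connected.

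If $S$ is not compact, then any two essential curves lie in the interior of a compact connected subsurface. Some boundary curve of it is essential, as otherwise $S$ would be closed. This curve is two-sided and misses both.

Otherwise $S$ is closed with $\chi(S)<0$, and it has a two-sided essential curve. We connect smooth essential curves $a$ and $b$ with $n\ge1$ transverse intersections by induction. If $n=1$, then a regular neighborhood of $a\cup b$ has Euler characteristic $-1$. Its boundary curves cannot all bound disks, since $\chi(S)<0$. If $n\ge2$, take an arc of $b$ between consecutive intersections. It can be closed up along $a$ in two ways, and at least one gives an essential curve. This curve can be isotoped to meet $a$ at most once, and it can be isotoped to meet $b$ at most $n-1$ times.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $S$ be nonexceptional. By Theorem~\ref{thmA} and Lemma~\ref{connected}, every isomorphism $\fcn{k}{S}\to\fcn{m}{S'}$ is induced by a unique homeomorphism $f$. By the end of Section~\ref{secglue}, $f$ carries the $C^k$ arcs exactly onto the $C^m$ arcs. In particular, $\eta$ is an isomorphism.

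Suppose that $k\ne m$. Replacing $f$ by its inverse if necessary, assume $k<m$. We cannot have $k=0$, since some curves in $S'$ are not $C^1$. By Proposition~\ref{regular}, applied with $k+1$, the map $f$ is a $C^{k+1/2}$ diffeomorphism on some nonempty open set. Every $C^k$ arc there is the preimage of a $C^{k+1}$ arc, and so is $C^{k+1/2}$. The graph of $|x|^{k+1/4}$ shows that this is false. Hence $k=m$.

Now let $S$ be exceptional. For the sphere and the plane the graph is empty, so $\eta$ is not injective. For the projective plane the graph has no edges, so a transposition of two vertices is an automorphism. On the torus or the Klein bottle, take a two-sided nonseparating curve. Its complement is an annulus, so no edge leaves its isotopy class. Act on that class by a nontrivial diffeomorphism isotopic to the identity, and fix all other vertices. In each of the last three cases we have a nontrivial automorphism that fixes a nonempty dense family. By Lemma~\ref{unique}, no homeomorphism induces it.
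\end{proof}

\section{Example elements from $\homeo^k(S)$}\label{secexamples}

The maps below are compactly supported in $\R^2$, so they can be placed in a chart of any surface.

\subsection*{Example 1: Losing the last derivative}

For $1\le k<\infty$, we construct an element of $\homeo^k(\R^2)$ that is not $C^{k-1,1}$ on any nonempty open subset of the unit disk $U$.

Let $J$ be the manifold of $k$-jets of regular parametrized arcs modulo reparametrization. Diffeomorphisms act on $J$. With the compact-open topology, $\homeo(J)$ and $\homeo(\R^2)$ are completely metrizable topological groups. Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $A>0$ and $z=(x,y)$, put
$$g_\epsilon(z)=z+\lambda(z)Q(z),\qquad \lambda(z)=A\,\psi(\epsilon\log|z|),\qquad Q(z)=x^{k-1}z.$$
Fix $A$ and let $\epsilon\to0$. The support shrinks to $0$, the derivatives of $\lambda Q$ of order less than $k$ tend to $0$ uniformly, and $D^k(\lambda Q)=\lambda D^kQ+O(\epsilon)$. For small $\epsilon$, the map $g_\epsilon$ is a smooth diffeomorphism: it is $C^1$ close to the identity if $k\ge2$, and it is radial with positive radial derivative if $k=1$.

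For an arc $\sigma=(\sigma_1,\sigma_2)$, put $\mu=\lambda(\sigma(0))\,\sigma_1'(0)^{k-1}$. Up to $o(1)$, composing with $g_\epsilon$ changes the $k$-jet of $\sigma$ at $0$ only by adding $k!\,\mu\,\sigma'(0)$ to the $k$th derivative. The reparametrization $\sigma(t+\mu t^k)$ has exactly this effect. So $g_\epsilon$ tends to the identity in $\homeo(J)$.

Let $(p_n)$ be dense in $U$. Set $f_0=\mathrm{id}$ and $f_n=f_{n-1}\circ g_n$, where $g_n$ is a copy of some $g_\epsilon$ centered at $p_n$ and supported in $U$. Then
$$\partial_x^kf_n(p_n)=\partial_x^kf_{n-1}(p_n)+k!\,A\,\partial_xf_{n-1}(p_n).$$
At stage $n$, first choose $A$ so that this has norm greater than $n$. Whatever $\epsilon$ is, we then have $|\Delta_1^kf_n(p_n)|>nh_n^k$ for some step $h_n<1/n$. Choose $\epsilon$ so small that the earlier inequalities persist and that $f_n$ is within $2^{-n}$ of $f_{n-1}$ in complete metrics on both groups. The limit $f$ satisfies $|\Delta_1^kf(p_n)|\ge nh_n^k$ for all $n$, so it is nowhere $C^{k-1,1}$ in $U$.

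If $c$ is a $C^k$ curve, the lifts of the $f_n(c)$ to $J$ converge uniformly as maps on $c$. Locally, these curves are therefore graphs over a fixed line with bounded slopes. Since $f$ is injective, their first coordinates converge to a strictly monotone function. So the graphing functions converge together with their first $k$ derivatives, and $f(c)$ is $C^k$. The same holds for $f^{-1}$.

For $k=1$, the closed sets $\{z\in U:|f(z')-f(z)|\le N|z'-z|\text{ for all }z'\}$ have empty interior, and they cover the points of $U$ where $f$ is differentiable. So $f$ is nondifferentiable on a residual subset of $U$.

\subsection*{Example 2: A Cantor set of singular points}

Given disjoint closed round disks in a bounded region, define a homeomorphism $\tau$ as follows. It is the identity outside the disks. In each disk it is a smooth diffeomorphism, supported in the interior, that rotates a neighborhood of the center by a right angle. If every $C^k$ curve meets only finitely many disks, then $\tau$ and $\tau^{-1}$ agree with smooth diffeomorphisms on each such curve. In that case $\tau\in\homeo^k(\R^2)$.

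Let $E$ be the middle-thirds Cantor set. The function $\operatorname{dist}(x,E)^{-1/10}$ is integrable on $[0,1]$, because $3^{9/10}>2$. Integrating twice gives a $C^1$ function $u$ with
$$u(x)-u(p)-u'(p)(x-p)\ge\tfrac12|x-p|^{19/10}\qquad(p\in E).$$
For each gap $I$ of $E$, with midpoint $m_I$, take the disk of radius $|I|^2$ about $(m_I,u(m_I))$.

Suppose that a $C^2$ curve meets infinitely many disks, with $m_I\to p\in E$. Since $|I|\le2|m_I-p|$, the curve is tangent to the graph of $u$ at $(p,u(p))$ and leaves its tangent line faster than quadratically. This is impossible. So $\tau\in\homeo^k(\R^2)$ for all $2\le k\le\infty$. It is not $C^1$ near any point of the Cantor set $\{(p,u(p)):p\in E\}$.

\subsection*{Example 3: No containments}

Let $1\le k<m\le\infty$. A compactly supported $C^k$ diffeomorphism equal to $(x,y)\mapsto(x,y+|x|^{k+1/2})$ near $0$ lies in $\homeo^k(\R^2)$ and not in $\homeo^m(\R^2)$.

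For the other direction, build $\tau$ from the disks of radius $x_n^{k+2}$ about $(x_n,x_n^{k+1/2})$, where $x_n=2^{-n}$ and $n\ge1$. A $C^{k+1}$ curve meeting infinitely many of them would be, near $0$, the graph of a function $u$ with $u(x)/x^{k+1/2}\to1$ along a sequence. Taylor's theorem forbids this, so $\tau\in\homeo^m(\R^2)$. However, $\tau$ sends the $C^k$ arc $y=|x|^{k+1/2}$ to an arc whose tangents are nearly vertical at the centers of the disks and nearly horizontal between the disks. This image is not even $C^1$ at $0$, so $\tau\notin\homeo^k(\R^2)$.

\end{document}
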